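\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hyperbolic Schr\"odinger equation on quadratic irrational tori]{Inverse $L^4$ Strichartz estimate and global well-posedness up to the planar threshold for the hyperbolic Schr\"odinger equation on quadratic irrational tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

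\begin{abstract}
We prove an inverse $L^4$ Strichartz estimate, on the time scale $1/\log N$, for the hyperbolic Schr\"odinger equation on rectangular tori whose aspect ratio is irrational with rational square. The proof combines a counting argument for nearly resonant parallelograms with a lossless level set estimate. As an application, the cubic equation on these tori is globally well-posed in $H^s$, $s>0$, for every mass below the scattering threshold $M_*$ of the same equation on $\R^2$. A solution of arbitrary mass can blow up only by concentrating mass $M_*$ on null rectangles of vanishing area. Hence the large-data scattering conjecture on the plane, which is not proved here, implies large-data global well-posedness on these tori.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background and Motivations}

This paper concerns the cubic hyperbolic Schr\"odinger equation
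\begin{equation}\label{eq:main}
i\partial_tu+\square u=\pm|u|^2u,\qquad u(0)=\phi,\qquad \square=\partial_{x_1}^2-\partial_{x_2}^2,
\end{equation}
on the torus $\T^2_\alpha=(\R/\alpha\Z)\times(\R/\Z)$. The equation is critical for the conserved mass $\|u\|_{L^2}^2$. Its energy is indefinite and controls no Sobolev norm.

On $\R^2$, small $L^2$ data scatter \cite{GS}. The same is conjectured for all data \cite{KS,SW}; the relevant profile decomposition is in \cite{DMPS}. On $\R\times\T$, Deng, Fan and Zhao \cite{DFZ} proved the lossless $L^4$ Strichartz estimate and global well-posedness for small $L^2$ data, and they pointed to large data as the main remaining problem.

On $\T_\alpha^2$ the theory depends on the arithmetic of $\alpha$. For rational $\alpha$ the $L^4$ estimate loses $N^{1/4}$. The problem is then locally well-posed for $s>\frac12$ \cite{Wang} and has norm inflation for $0<s\le\frac12$ \cite{ShW}. Liang, Shen and Wang \cite{LSW} treated the dense family of \emph{quadratic irrational} tori,
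\begin{equation}\label{eq:alpha}
\alpha\notin\Q,\qquad \alpha^2\in\Q .
\end{equation}
They proved that the loss is $(\log N)^{1/4}$. They deduced global well-posedness in $H^s$, $s>0$, when the mass is below a small constant depending on $s$ and $\alpha$. This is the closest earlier result to ours.

For the elliptic equation on the square torus, Herr and Kwak first proved the small mass result \cite{HK1}. They then reached the Euclidean mass threshold \cite{HK2} through an inverse Strichartz estimate, whose proof uses incidence geometry and the inverse theorems for Gowers norms. A one-dimensional counterpart appears in \cite{XYZ}. We carry out this second step for \eqref{eq:main}. Here a wave can concentrate on rectangles of any eccentricity, because of the Lorentz symmetry of $\square$.

\subsection{Statement of main results}

We assume \eqref{eq:alpha} throughout. A \emph{null rectangle}, in physical or frequency space, is a rectangle with sides parallel to $(1,1)$ and $(1,-1)$. Let $\mathcal S(M)$ be the supremum of $\|U\|_{L^4(J\times\R^2)}$ over all intervals $J$ and all solutions $U\in C(J;L^2(\R^2))\cap L^4(J\times\R^2)$ of \eqref{eq:main} with mass at most $M$. The \emph{planar threshold} is
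\[
M_*=\sup\{M:\mathcal S(M)<\infty\}\in(0,\infty].
\]
It is the same for both signs: exchange $x_1$ with $x_2$ and conjugate.

\begin{theorem}[Well-posedness theory]\label{thm:gwp}
Let $s>0$ and $\phi\in H^s(\T^2_\alpha)$, and let $u$ be the maximal solution of \eqref{eq:main}.
\begin{enumerate}
\item If $\|\phi\|_{L^2}^2<M_*$, then $u$ is global and
\[
\|u(t)\|_{H^s}\le(2+\|\phi\|_{H^s})^{Ce^{C|t|}},\qquad C=C(s,\alpha,\|\phi\|_{L^2}).
\]
\item Let the mass be arbitrary. If $u$ blows up at a finite time $T>0$, then $M_*<\infty$, and for every $r>0$,
\[
\limsup_{t\uparrow T}\ \sup_{|\Theta|\le r}\ \int_\Theta|u(t,x)|^2\,dx\ge M_* .
\]
Here $\Theta$ runs over the images in $\T_\alpha^2$ of null rectangles.
\end{enumerate}
\end{theorem}

Solutions belong to $C_tH^s$ and are unique in the space $Y^s$ recalled in Section \ref{sec:wp}.

\begin{remark}
The threshold depends on neither $s$ nor $\alpha$, although these tori accumulate at the rational ones. If $M_*=\infty$, as the planar conjecture predicts, the theorem gives global well-posedness for all data. We do not prove that $M_*=\infty$, so this last consequence is conditional. The three theorems stated here are unconditional.
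\end{remark}

The main new ingredient is linear. We write $P_\theta$ for the Fourier projection to $\theta$.

\begin{theorem}[Inverse $L^4$ Strichartz estimate]\label{thm:inv}
For every $\eps>0$ there is $\delta>0$ with the following property. Let $N\ge2$, let $\|\phi\|_{L^2(\T_\alpha^2)}=1$ with $\widehat\phi$ supported in $|\xi|\le N$, and let $I$ be an interval with $|I|\le\delta/\log N$. If
\[
\|e^{it\square}\phi\|_{L^4(I\times\T^2_\alpha)}\ge\eps,
\]
then there are a null rectangle $\theta$ of area $|\theta|\ge1$ and a point $(t,x)\in I\times\T^2_\alpha$ such that
\[
|e^{it\square}P_\theta\phi(x)|\ge\delta|\theta|^{1/2}.
\]
\end{theorem}

The next result shows that the a priori bound behind Theorem \ref{thm:gwp} is equivalent to the planar one.

\begin{theorem}[Optimality of the threshold]\label{thm:opt}
Fix $s>0$. Say that $(\mathrm B_M)$ holds if there are $S,\delta>0$ with the following property: whenever $N\ge2$, $\|\phi\|_{L^2}^2\le M$ and $\|\phi\|_{H^s}\le\delta N^s$, the solution of \eqref{eq:main} exists on $I=[0,\delta/\log N]$ and $\|u\|_{L^4(I\times\T_\alpha^2)}\le S$. Then
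\[
\sup\{M:(\mathrm B_M)\text{ holds}\}=M_* .
\]
\end{theorem}

\begin{remark}
The overall plan is that of Herr and Kwak \cite{HK2}: additive combinatorics first, then a transfer from the plane with an extinction lemma as in \cite{IP}. Our splitting of the resonance kernel is a variant of the one in \cite{DFZ}. We need no Gowers norms, because the phases are handled by a level set estimate (Proposition \ref{prop:level}). Its proof draws on the high-low method \cite{GMW}, its recent lossless form on the circle \cite{DFGGL}, the broad-narrow reduction \cite{BG}, and $TT^*$ arguments on sets of controlled density \cite{HNS}.
\end{remark}

\subsection{Organization of the rest of this paper}
Section \ref{sec:inv} reduces Theorem \ref{thm:inv} to two propositions, which are proved in Sections \ref{sec:count} and \ref{sec:level}. Section \ref{sec:wp} contains the nonlinear argument. Section \ref{sec:open} lists some open problems.

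\subsection{Notations}
We write $e(z)=e^{2\pi iz}$, and $A\lesssim B$ for $A\le CB$. Constants may depend on $\alpha$ and $s$. The \emph{spectrum} of a function is the support of its spatial Fourier transform. A \emph{free wave} is a solution of the linear equation.

\section{Inverse Strichartz estimate: Proof of Theorem \ref{thm:inv}}\label{sec:inv}

\subsection{Null coordinates}
Write $\alpha^2=p/q$. After a linear change of variables and a rescaling of time and amplitude, \eqref{eq:main} becomes
\[
i\partial_tu+\tfrac1{2\pi}\partial_{x_1}\partial_{x_2}u=\pm|u|^2u
\]
on a torus $\T=\R^2/\Gamma$ with dual lattice
\[
\Lambda=\{(\sqrt q\,k_1+\sqrt p\,k_2,\ \sqrt q\,k_1-\sqrt p\,k_2):k\in\Z^2\}.
\]
The change multiplies masses by the same constant on the torus and on the plane, so we keep the symbol $M_*$. Null rectangles are now parallel to the axes. The propagator $S(t)$ has symbol $e(-tH(\xi))$, where
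\[
H(\xi)=\xi_1\xi_2,\qquad B(v,w)=H(v+w)-H(v)-H(w)=v_1w_2+v_2w_1 .
\]
By \eqref{eq:alpha},
\begin{equation}\label{eq:int}
H(\Lambda\setminus\{0\})\subset\Z\setminus\{0\},\qquad B(\Lambda,\Lambda)\subset\Z .
\end{equation}
Hence a null rectangle of area $A$ contains $O(1+A)$ points of $\Lambda$. The same holds for $\Gamma$, which is a dilate of $\Lambda$ rotated by a right angle.

We use the estimate of Liang, Shen and Wang \cite[Theorems 1.3 and 1.4]{LSW}. Together with Galilean invariance, it says that if $\phi$ has spectrum in a square of side $N\ge2$, then
\begin{equation}\label{eq:str}
\|S(t)\phi\|_{L^4(I\times\T)}^4\lesssim(1+|I|\log N)\|\phi\|_{L^2}^4 .
\end{equation}

\subsection{Frames}
Given $g=(R_1,R_2,\xi_0,t_0,x_0)$, put $R=(R_1R_2)^{1/2}$, $D=\operatorname{diag}(R_1,R_2)$ and
\[
g\psi(t,x)=R\,e\big(x\cdot\xi_0-tH(\xi_0)\big)\,\psi\Big(R^2(t-t_0),\,D\big(x-x_0-(t-t_0)\nabla H(\xi_0)\big)\Big).
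\]
Together with constant phases, these maps form a group. They preserve the mass, the $L^4(\R^3)$ norm, and the free and cubic planar equations. Let $T_g\psi$ be the $\Gamma$-periodization of $g\psi$. If $f$ is $\Gamma$-periodic, then $|g^{-1}f|$ is $D\Gamma$-periodic. Nonzero vectors of $D\Gamma$ have length $\gtrsim R$, and a null rectangle of area $A$ contains $O(1+A/R^2)$ points of $D\Gamma$.

Fix numbers $N_n\ge2$ and intervals $I_n$ with
\begin{equation}\label{eq:short}
|I_n|\log N_n\to0 .
\end{equation}
A \emph{frame} is a sequence $g_n$ with time parameters $t_n\in I_n$ and scales $R_n\to\infty$, $R_n\lesssim N_n$. We write $T_n=T_{g_n}$.

\begin{lemma}\label{lem:orth}
Let $g_n,g_n'$ be frames. Along a subsequence, one of the following holds.
\begin{enumerate}
\item There is a group element $h$ with $\|T_n'\psi-T_n(h\psi)\|_{L^4}\to0$ for all $\psi\in C_c(\R^3)$.
\item $\|T_n\psi\cdot T_n'\psi'\|_{L^2}\to0$ for all $\psi,\psi'\in C_c(\R^3)$. We then call the frames \emph{orthogonal}.
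\end{enumerate}
\end{lemma}

\begin{proof}
The function $T_n\psi$ has size $O(R_n)$ and is supported on a set of measure $O(R_n^{-4})$. This gives (2) if $R_n'/R_n$ tends to $0$ or $\infty$.

Suppose $R_n'\sim R_n$, and use the coordinates of $g_n$. It suffices for (2) that the support of $T_n'\psi'$ meet any fixed ball in measure $o(1)$. At each time this support lies in the $D_n\Gamma$-translates of a null rectangle with sides $O(\ell)$ and $O(1/\ell)$, where $\ell\ge1$. The rectangle moves with some velocity $V$.

If $\ell\to\infty$, the intersection has measure $O((1+\ell/R_n^2)/\ell)=o(1)$. If $\ell$ is bounded and $|V|\to\infty$, the sets meet only for a time $O((1+|V|/R_n)/|V|)=o(1)$. If $\ell$ and $V$ are bounded, consider the relative space-time translation modulo $D_n\Gamma$. Along a subsequence it either tends to infinity, giving (2), or converges, giving (1).
\end{proof}

Call a sequence $f_n\in L^4(\R\times\T)$ \emph{tight} if, for each $\eps>0$, every subsequence has a further subsequence along which
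\begin{equation}\label{eq:tight}
\limsup_n\Big\|f_n-\sum_jT_n^j\psi_j\Big\|_{L^4}\le\eps
\end{equation}
for finitely many frames $g_n^j$ and functions $\psi_j\in C_c(\R^3)$. Tightness is preserved by finite sums, by approximation in $L^4$, and by restriction to time intervals depending on $n$. By Lemma \ref{lem:orth}, the frames in \eqref{eq:tight} may be taken pairwise orthogonal.

For orthogonal frames, $\|\sum_jT^j_n\psi_j\|_4^4\to\sum_j\|\psi_j\|_4^4$. Suppose $f_n$ is bounded in $L^4$ and $(g_n^j)^{-1}f_n\rightharpoonup f^j$ in $L^4_{\rm loc}$. Testing against $\sum_j|T_n^j\psi_j|^2T_n^j\psi_j$, with arbitrary $\psi_j\in C_c$, gives
\begin{equation}\label{eq:fatou}
\sum_j\|f^j\|_4^4\le\limsup_n\|f_n\|_4^4 .
\end{equation}
Applying this to the error in \eqref{eq:tight} shows that, for the frames appearing there,
\begin{equation}\label{eq:upper}
\limsup_n\|f_n\|_4\le\Big(\sum_j\|f^j\|_4^4\Big)^{1/4}+2\eps .
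\end{equation}
Finally, if $f_n$ is bounded and tight, then in any frame $g_n^{-1}f_n$ has a subsequence converging in $L^3_{\rm loc}$. Indeed, by Lemma \ref{lem:orth} each $g_n^{-1}T_n^j\psi_j$ has such a subsequence, and we can diagonalize in $\eps$.

\subsection{Reduction to two propositions}
For $R\ge1$, let $\cD(R)$ be the class of free waves
\[
u=\sum_{\xi\in\Lambda\cap\theta}a_\xi\, e(x\cdot\xi-tH(\xi)),\qquad |a_\xi|\le R^{-1},
\]
where $\theta$ is a null rectangle of area $R^2$. Such a wave satisfies $\|u(t)\|_2\lesssim1$ and $|u|\lesssim R$.

\begin{proposition}\label{prop:struct}
Assume \eqref{eq:short}. Let $\phi_n$ be bounded in $L^2$, with spectrum in $|\xi|\lesssim N_n$, and let $\eps>0$. Along a subsequence, $S(t)\phi_n$ is the sum of
\begin{itemize}
\item a remainder with $L^4(I_n\times\T)$ norm at most $\eps$, and
\item finitely many waves $Cu_n^j$, where $u_n^j\in\cD(R_n^j)$, $R_n^j\to\infty$ and $R_n^j\lesssim N_n$.
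\end{itemize}
The constant $C$ and the number of waves do not depend on $n$.
\end{proposition}

\begin{proposition}\label{prop:level}
Let $\beta=\frac1{100}$. For all $u\in\cD(R)$, all intervals $I$ and all $\mu>0$,
\[
\big|\{(t,x)\in I\times\T:|u|>\mu\}\big|\lesssim\mu^{-4}\big(|I|+(\mu/R)^\beta\big).
\]
\end{proposition}

Summing over dyadic levels, we obtain for $u\in\cD(R)$ and $0<\eps\lesssim1$
\begin{equation}\label{eq:low}
\int_{I\times\T}|u|^4\one_{|u|\le\eps R}\lesssim|I|\log(2R)+\eps^\beta .
\end{equation}

\begin{proposition}\label{prop:tight}
Under the hypotheses of Proposition \ref{prop:struct}, the sequence $\one_{I_n}S(t)\phi_n$ is tight.
\end{proposition}

\begin{proof}
It suffices to treat $u_n\in\cD(R_n)$ with $R_n\to\infty$ and $R_n\lesssim N_n$. By \eqref{eq:low}, the part of $u_n$ where $|u_n|\le\eps R_n$ has norm $O(\eps^{\beta/4})+o(1)$.

Choose $g_n$ so that $g_n^{-1}u_n$ has spectrum in the unit square. This function and its derivatives are bounded. By \eqref{eq:low}, $u_n$ is bounded in $L^4$ over the $R_n^{-2}$-neighborhood of $I_n$. So the part of $I_n\times\T$ where $|u_n|>\eps R_n$ is covered by $O_\eps(1)$ unit balls in the coordinates of $g_n$. Center a frame at each ball, use a Lipschitz partition of unity, and apply the Arzel\`a--Ascoli theorem.
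\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Suppose the theorem fails for some $\eps$. Then there are $\phi_n,N_n,I_n$ satisfying \eqref{eq:short} and $\|S(t)\phi_n\|_{L^4(I_n\times\T)}\ge\eps$, with
\begin{equation}\label{eq:nobubble}
\sup_{|\theta|\ge1,\ t\in I_n}|\theta|^{-1/2}\|S(t)P_\theta\phi_n\|_\infty\to0 .
\end{equation}
By Proposition \ref{prop:tight} and \eqref{eq:upper}, $\one_{I_n}S(t)\phi_n$ has a nonzero weak limit $f$ in some frame. It is the restriction to a time interval of a planar free wave of finite mass.

Choose a planar free wave $z$ with $\widehat z(0)\in C_c^\infty$ and $\langle f(t),z(t)\rangle\ne0$ on that interval. Then $z_n=T_nz$ is a periodic free wave. Its spectrum lies in a null rectangle $\theta_n$ of area $\sim R_n^2$, and $\|z_n(t_n)\|_1\lesssim R_n^{-1}$. The pairing $\langle S(t)\phi_n,z_n(t)\rangle$ does not depend on $t$, and it converges to $\langle f,z\rangle$. Evaluating it at $t_n$ gives $\|S(t_n)P_{\theta_n}\phi_n\|_\infty\gtrsim R_n$, which contradicts \eqref{eq:nobubble}.
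\end{proof}

\section{Counting parallelograms: Proof of Proposition \ref{prop:struct}}\label{sec:count}

We often omit the index $n$. Put $\tau=|I_n|$ and $\Omega=1/\tau$. By \eqref{eq:short} we can choose $K=K_n\le\Omega$ with
\[
K\to\infty,\qquad \tau K^2\log N\to0 .
\]
Let $a:\Lambda\to[0,\infty)$ be supported in $|\xi|\lesssim N$, with $\|a\|_2\le1$. Set
\[
c_v(\xi)=a(\xi)a(\xi+v),\qquad A(v,w)=\sum_\xi c_v(\xi)c_v(\xi+w)=A(w,v).
\]
Note that $\sum_{v,\xi}c_v(\xi)^2\le1$. For $v\in\Lambda\setminus\{0\}$ define
\[
\cP(v)=\{w\in\R^2:|w_1|\le|v_1|,\ |B(v,w)|\le\Omega\},\qquad P(v)=\cP(v)\cap\Lambda .
\]
This parallelogram has area $4\Omega$ for every $v$.

Majorize $\one_I$ by a bump with Fourier support in $[-\Omega,\Omega]$, expand the fourth power, and use the symmetry of $A$ to arrange $|w_1|\le|v_1|$. For $|\widehat\phi|\le a$ we get
\begin{equation}\label{eq:expand}
\|S(t)\phi\|_{L^4(I\times\T)}^4\lesssim\tau+\tau\sum_{v\ne0}\sum_{w\in P(v)}A(v,w).
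\end{equation}

By Minkowski's second theorem there are a basis $e,f$ of $\Lambda$ and numbers $L_1\ge L_2>0$, depending on $v$, such that
\begin{equation}\label{eq:john}
L_1e,\ L_2f\in\cP(v)\subset\{ye+y'f:|y|\lesssim L_1,\ |y'|\lesssim L_2\},\qquad L_1L_2\sim\Omega .
\end{equation}
Call $v$ \emph{regular} if $L_1<\Omega/K$, so that $L_2\gtrsim K$. Put
\[
\cQ(a)=\tau\sum_{v\text{ regular}}\ \sum_{w\in P(v)}A(v,w).
\]

\begin{lemma}\label{lem:deg}
If $|\widehat\phi|\le a$, then $\|S(t)\phi\|_{L^4(I\times\T)}^4\lesssim\cQ(a)+\tau K^2\log N$.
\end{lemma}

\begin{proof}
Let $v$ be irregular. Then $|B(v,e)|\le K$, and $P(v)$ meets $O(K)$ cosets of $\Z e$. Cauchy--Schwarz, applied to the sums of $c_v$ over cosets, gives
\[
\sum_{w\in P(v)}A(v,w)\lesssim K\sum_{j\in\Z}A(v,je).
\]
For $j=0$ we have $\sum_vA(v,0)\le1$. Now fix $w=je\ne0$ and put $F(h)=\sum_{B(\xi,e)=h}c_w(\xi)$. For every integer $k$,
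\[
\sum_{v:\,B(v,e)=k}A(v,w)=\sum_hF(h)F(h+k)\le\sum_hF(h)^2=\sum_{v:\,B(v,w)=0}A(v,w).
\]
Sum over $|k|\le K$ and over $w$. Since $S(t)$ has period one, \eqref{eq:str} with $I=[0,1]$ gives $\sum_{B(v,w)=0}A(v,w)\lesssim\log N$. The lemma now follows from \eqref{eq:expand}.
\end{proof}

If $v$ is regular, $2\cP(v)$ contains $O(\Omega)$ lattice points, with $O(\Omega/K)$ of them on any line. For $0<\eps<1$, call $w\in2\cP(v)\cap\Lambda$ \emph{$\eps$-exceptional} for $v$ if $B(v,w)=0$ or $|w_1|\le\eps|v_1|$. We need two counts:
\begin{align}
&\text{a regular $v$ has $O\big((\eps+K^{-1})\Omega\big)$ exceptional vectors;}\label{eq:c1}\\
&\text{a given $w$ is a non-exceptional point of $2\cP(v)$ for $O(\Omega/\eps)$ vectors $v$.}\label{eq:c2}
\end{align}
Both follow because the lattice points of a symmetric convex set are either collinear or $O(\text{area})$ in number. In the collinear case of \eqref{eq:c2}, use that $B(v,w)$ is a nonzero integer of size at most $2\Omega$.

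A \emph{progression} of rank $r$ is a set
\[
G=\Big\{\xi_0+\sum_{k\le r}x_kg_k:x_k\in\Z,\ |x_k|\le N_k\Big\}\subset\Lambda .
\]
Its \emph{volume} is $Z=\prod_k(2N_k+1)$. It is \emph{$t$-proper} if $x\mapsto\sum x_kg_k$ is injective on the box $|x_k|\le tN_k$. We use three standard facts about finite subsets $X$ of $\Lambda$, all from \cite{TV}.
\begin{enumerate}
\item[(F1)] If $|X+X|\le C|X|$, then $X$ contains $\gtrsim_C|X|^2$ triples $(x,x+h,x+2h)$. This is the Roth--Varnavides theorem combined with Ruzsa's modelling lemma.
\item[(F2)] If $x_1+x_2=x_3+x_4$ has at least $c|X|^3$ solutions in $X$, then $\gtrsim_c|X|$ points of $X$ lie in a progression of rank $O_c(1)$ and volume $O_c(|X|)$. This is the Balog--Szemer\'edi--Gowers theorem combined with Freiman's theorem.
\item[(F3)] A progression of rank $r\ge1$ and volume $Z$ that is not $t$-proper lies in one of smaller rank and volume $O_{r,t}(Z)$. Apply \cite[Theorem 3.40]{TV} to the $t$-fold dilate.
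\end{enumerate}

\begin{lemma}\label{lem:gap}
Suppose $\cQ(a)\ge\eta$ and $K$ is large in terms of $\eta$. Then there is a nonempty set $X$ on which $a\sim_\eta|X|^{-1/2}$, and which lies in a progression of rank $O_\eta(1)$ and volume $O_\eta(|X|)$.
\end{lemma}

\begin{proof}
Constants may depend on $\eta$. Since $P(v)$ is symmetric, half of $\cQ(a)$ comes from terms with $c_v(\xi+w)\le c_v(\xi)$. The terms with $c_v(\xi+w)\le\eps_0c_v(\xi)$ contribute at most an absolute multiple of $\eps_0$. Fix $\eps_0$ small. There is then a set of pairs $(\xi,v)$, with $v$ regular and $\sum c_v(\xi)^2\gtrsim1$, for each of which
\[
c_v(\xi+w)>\eps_0c_v(\xi)\quad\text{for $\gtrsim\Omega$ vectors $w\in P(v)$.}
\]

Fix such a pair. One of the sets $\xi+P(v)$ and $\xi+v+P(v)$ contains $\gtrsim\Omega$ points at which $a^2\ge\eps_0c_v(\xi)$. These points have a sumset of size $O(\Omega)$. By (F1) they contain $\gtrsim\Omega^2$ triples $(x,x+h,x+2h)$, and each has $h\in2\cP(v)$. By \eqref{eq:c1}, for a small $\eps$, there remain $\gtrsim\Omega^2$ triples with $h$ not $\eps$-exceptional.

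Sum over the pairs $(\xi,v)$ with weight $c_v(\xi)^2$. By \eqref{eq:c2}, a triple arises from $O(\Omega)$ vectors $v$, and for each of them from $O(\Omega)$ points $\xi$. Therefore
\[
\sum_{x,h}\min\{a(x),a(x+h),a(x+2h)\}^4\gtrsim1 .
\]

For dyadic $\lambda$, let $X_\lambda=\{a\ge\lambda\}$, and let $n_\lambda\le|X_\lambda|^2$ count the triples in $X_\lambda$. We have shown that $\sum\lambda^4n_\lambda\gtrsim1$, whereas $\sum\lambda^2|X_\lambda|\lesssim1$. So some nonempty $X_\lambda$ satisfies $\lambda^2n_\lambda\gtrsim|X_\lambda|$. For this $\lambda$,
\[
\lambda^2|X_\lambda|\sim1,\qquad n_\lambda\gtrsim|X_\lambda|^2 .
\]
By Cauchy--Schwarz, $X_\lambda$ has at least $n_\lambda^2/|X_\lambda|\gtrsim|X_\lambda|^3$ additive quadruples. Apply (F2). Then remove the points where $a>C\lambda$, of which there are at most $C^{-2}\lambda^{-2}$.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $a_n$ be supported in progressions $G_n$ of fixed rank $r$ and volume $Z_n$, with $a_n\lesssim Z_n^{-1/2}$ and $\cQ(a_n)\gtrsim1$. Suppose that all sides $N_k$ tend to infinity, and that for each $t$ the progression $G_n$ is eventually $t$-proper. Then for large $n$ we have $r=2$, and $G_n$ lies in a null rectangle of area $O(Z_n)$.
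\end{lemma}

\begin{proof}
Order the sides so that $N_1\ge\dots\ge N_r$, and put $G'=G-G$. We have $A(v,w)\lesssim Z^{-1}$, and $A(v,w)=0$ unless $v,w\in G'$. So there is a set $V\subset G'$ of $\gtrsim Z$ regular vectors, each with $|P(v)\cap G'|\gtrsim\Omega$.

\smallskip
\emph{Step 1: the basis vectors have small coordinates.} We use the following observation. If $X\subset\Z\cap[-L,L]$ has $\gtrsim L$ elements and $L$ is large, then a bounded iterated sumset of $X-X$ contains $\{iq:|i|\le L\}$, where $q\ge1$ is a bounded integer.

To see this, translate $X$ so that $\min X=0$, and divide by its greatest common divisor, which is bounded. Let $l\gtrsim L$ be the largest element. The set now generates $\Z/l\Z$ and has density $\gtrsim1$ there. Its Cayley graph has bounded diameter, because every third vertex of a geodesic has its own disjoint neighborhood. Adding boundedly many copies of $\pm l$ gives all of $[-l,l]$, and the observation follows.

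Let $v\in V$. By \eqref{eq:john}, $P(v)\cap G'$ has $\gtrsim L_1$ points on some line parallel to $e$, and $\gtrsim L_2$ points on some line parallel to $f$. Hence, with one bounded integer $q$ for all $v$, the vectors $iqe$ ($|i|\le L_1$) and $jqf$ ($|j|\le L_2$) lie in a bounded iterated sumset of $G'$. By properness their coordinates are linear in $i$ and in $j$. Thus
\begin{equation}\label{eq:lift}
qe\in\cB(L_1),\qquad qf\in\cB(L_2),\qquad \cB(L):=\Big\{\sum x_kg_k:x_k\in\Z,\ |x_k|\le CN_k/L\Big\}.
\end{equation}
In particular $r\ge2$.

\smallskip
\emph{Step 2: the rank is two.} Consider the pairs $(v,w)$ with $v\in V$ and $w=ie+jf\in P(v)\cap G'$, where $w$ is not $\eps$-exceptional and $|j|\ge\eps L_2$. For small $\eps$ there are $\gtrsim\Omega Z$ such pairs, by \eqref{eq:john} and \eqref{eq:c1}. By \eqref{eq:c2} they involve $\gtrsim Z$ distinct vectors $w$. Suppose $r\ge3$.

If $L_2>CN_3$, then by \eqref{eq:lift} the vector $qw$ has only two nonzero coordinates, of sizes $O(N_1)$ and $O(N_2)$. There are $O(N_1N_2)=o(Z)$ such $w$.

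Otherwise $L_2\sim L$ for a dyadic $L$ with $K\lesssim L\lesssim N_3$. Write $i=i'j+i''$ with $|i''|\le|j|$ and $|i'|\lesssim L_1/L_2$. Then
\[
w=i''e+jf',\qquad f'=f+i'e,\qquad |i''|,|j|\lesssim L,
\]
and $qe,qf'\in\cB(L)$ after enlarging $C$. For fixed $e$, two choices of $f'$ with the same orientation differ by a vector $me$ with $qme\in\cB(L/2)$. A nonzero vector determines the primitive vector $e$ up to sign. So the number of bases $(e,f')$ is $O(|\cB(L/2)|)=O(Z/L^3)$. This accounts for $O(Z/L)$ vectors $w$, and the sum over $L$ is $O(Z/K)=o(Z)$.

The two cases together give only $o(Z)$ vectors $w$, a contradiction. Hence $r=2$.

\smallskip
\emph{Step 3: the shape.} By \eqref{eq:lift}, $\Z g_1+\Z g_2$ contains $q\Lambda$. So the parallelogram
\[
\Pi=\{x_1g_1+x_2g_2:x_k\in\R,\ |x_k|\le N_k\}
\]
has area $O(Z)$. Moreover $\cP(v)\subset C\Pi$ for $v\in V$. Both $v$ and $(v_1,-v_2)\in\cP(v)$ then lie in $C\Pi$, and so does $(v_1,0)$.

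Let $h_k=\max_\Pi|\xi_k|$. Only $O((\eps+N_2^{-1})Z)$ vectors of $G'$ have $|v_1|\le\eps h_1$. So some $v\in V$ has $|v_1|\gtrsim h_1$. Then $C\Pi$ contains a triangle of area $\gtrsim h_1h_2$, whence $h_1h_2\lesssim Z$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:struct}]
Normalize so that $a=|\widehat{\phi_n}|$ has norm at most one, and take $\eta\ll\eps^4$. While $\cQ(a)\ge\eta$, remove from the spectrum the set given by Lemma \ref{lem:gap}. Each removal lowers $\|a\|_2^2$ by $\gtrsim_\eta1$, so there are boundedly many. By Lemma \ref{lem:deg}, the wave that is left has norm at most $\eps/2$ for large $n$.

Each removed piece lies in a progression of bounded rank and of volume $Z\lesssim N^2$, and its coefficients are $O(Z^{-1/2})$. Pass to subsequences as follows. If $t$-properness fails for some fixed $t$, apply (F3). If a side stays bounded, split the piece among boundedly many progressions of smaller rank. Both operations lower the rank, so the process ends.

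For each resulting piece, along a subsequence, either $\cQ\to0$ or Lemma \ref{lem:rank} applies. In the first case the piece joins the remainder, by Lemma \ref{lem:deg}. In the second case it is a bounded multiple of a wave in $\cD(R)$, with $R^2\sim Z\to\infty$.
\end{proof}

\section{Level set estimate: Proof of Proposition \ref{prop:level}}\label{sec:level}

Fix $R_0$, and let $\kappa\ge1$ be the best constant in
\[
\big|\{(t,x)\in I\times\T:|u|>\mu\}\big|\le\kappa\,|\T|\,\mu^{-4}\big(|I|+(\mu/R)^\beta\big)
\]
over all $R\le R_0$. It is finite because $|u|\lesssim R$. We will bound it independently of $R_0$.

We may assume $1\le\mu\lesssim R$. Enlarge $I$ to length $\tau=|I|+(\mu/R)^\beta$. Change variables as in Section \ref{sec:inv}, without the amplitude factor, so that $u$ has spectrum in $[0,1]^2$. In the new variables:
\begin{itemize}
\item $|u|$ is periodic, and the mean of $|u|^2$ is $O(1)$;
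\item distinct frequencies are more than $1/R$ apart;
\item the time interval has length $T=\tau R^2\gtrsim\mu^2$.
\end{itemize}
Let $\PP$ be normalized measure on the product of a period cell with any time interval of length comparable to $T$. Our task is to bound $\mu^4\PP(|u|>\mu)$.

If $\theta$ is a null rectangle of area $\ell^{-2}$ with $1\le\ell\le R$, then $\ell u_\theta:=\ell P_\theta u$ comes from a wave in $\cD(R/\ell)$. Hence, for all $\lambda>0$,
\begin{equation}\label{eq:ind}
\PP(\ell|u_\theta|>\lambda)\lesssim\kappa\lambda^{-4}\big(1+(\lambda\ell/\mu)^\beta\big).
\end{equation}

\subsection{The local mass}
Choose $\omega\sim(1+|x|)^{-100}$ with $\int\omega=1$ and with $\widehat\omega$ supported in $|\xi|\le\frac12$. For dyadic $\rho\ge1$ put
\[
m_\rho(t,x)=\int_{\R^2}|u(t,x')|^2\,\omega\big((x-x')/\rho\big)\,dx' .
\]
For $|t|\lesssim\rho$, the propagator with a smooth frequency cutoff is bounded on $L^2$, and its kernel decays rapidly outside $|x|\lesssim\rho$. This has two consequences.

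First, $m_\rho$ varies by a bounded factor on space-time balls of radius $O(\rho)$. Second, for each point $X=(t_0,x_0)$ there is a planar free wave $v$ with
\begin{equation}\label{eq:loc}
\|v(t_0)\|_2^2\lesssim m_\rho(X),\qquad |u-v|\lesssim\rho^{-10}m_\rho(X)^{1/2}\quad\text{on }B(X,2\rho).
\end{equation}
To construct $v$, restrict $u(t_0)$ to $|x-x_0|\le C\rho$ and apply a smooth frequency cutoff equal to one on the spectrum of $u$.

\begin{lemma}\label{lem:mass}
There is a constant $C_0$ such that, for $\lambda\ge C_0$,
\[
\PP(m_\rho>\lambda\rho^2)\lesssim\kappa\,\rho^{-1+6\beta}\lambda^{-2}(1+\lambda/\mu^2)^\beta .
\]
\end{lemma}

\begin{proof}
A Littlewood--Paley decomposition in $x$ gives
\[
\rho^{-2}m_\rho=O(1)+\sum_{\rho\le\ell\le R}F_\ell ,
\]
where $\ell$ is dyadic. Here $F_\ell$ comes from $|u|^2$ by a spatial multiplier with bounded $L^1$ kernel, supported in $\frac1{4\ell}\le|w|\le\frac1\ell$. Put $\lambda_\ell=c\lambda\ell^{-\beta}$ with $c$ small. It suffices to show that
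\begin{equation}\label{eq:Fl}
\PP(|F_\ell|>\lambda_\ell)\lesssim\kappa\,\lambda_\ell^{-2}\ell^{-1+4\beta}(1+\lambda/\mu^2)^\beta .
\end{equation}

Let $\chi(t)$ be a Schwartz bump at scale $T$, with $|\chi|\ge1$ on our interval and Fourier support in $[-1/T,1/T]$. Extend $\PP$ to all times as a multiple $\nu$ of Lebesgue measure. Divide the spectrum into squares $\theta$ of side $1/\ell$ with centers $\xi_\theta$. Only $O(\ell^2)$ pairs $(\theta,\theta')$, at distance $O(1/\ell)$, contribute to $F_\ell$.

The function $h_{\theta\theta'}=\ell^2\chi u_\theta\overline{u_{\theta'}}$ has space-time frequencies $(\sigma,w)$ satisfying
\[
|\sigma+B(\xi_\theta,w)|\lesssim\ell^{-2}+T^{-1}.
\]
Therefore
\[
\chi F_\ell=\ell^{-2}\sum\mathcal M_\theta h_{\theta\theta'},
\]
where $\mathcal M_\theta$ is the spatial multiplier times a smooth cutoff to this slab. The operators $\mathcal M_\theta$ are uniformly bounded on $L^1$ and $L^\infty$. Since $|w|\sim1/\ell$, their symbols overlap at most $O(\ell(1+\ell^2/T))$ times. This is $O(\ell^{1+\beta})$, because $\ell^2/T\le(\ell/R)^2R^\beta\le\ell^\beta$.

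Apply \eqref{eq:ind} on the translates of our interval and use the decay of $\chi$. We get
\[
\nu(|h_{\theta\theta'}|>y)\lesssim\kappa y^{-2}\big(1+(y^{1/2}\ell/\mu)^\beta\big).
\]
Split each $h=h_{\theta\theta'}$ into three parts, according to
\[
|h|\le c'\lambda_\ell,\qquad c'\lambda_\ell<|h|\le\ell^2\lambda_\ell,\qquad |h|>\ell^2\lambda_\ell .
\]
Write $E=\kappa\ell^{2\beta}(1+\lambda/\mu^2)^\beta$. For small $c'$, the first parts contribute at most $\lambda_\ell/3$ pointwise. By the overlap bound, the second parts contribute a function whose squared $L^2(\nu)$ norm is
\[
\lesssim\ell^{-4}\cdot\ell^{1+\beta}\cdot\ell^2\cdot E\log(2\ell).
\]
The third parts contribute a function with $L^1(\nu)$ norm $\lesssim E/(\ell^2\lambda_\ell)$. Chebyshev's inequality gives \eqref{eq:Fl}.
\end{proof}

\subsection{Transversal waves}
We use the bilinear restriction theorem of Lee \cite{Lee} and Vargas \cite{Var}. Suppose two planar free waves have spectra in fixed rectangles that are separated in both coordinates. Then, for every $p>\frac53$,
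\begin{equation}\label{eq:bil}
\|v_1v_2\|_{L^p(\R^3)}\lesssim\|v_1(0)\|_2\|v_2(0)\|_2 .
\end{equation}

\begin{lemma}\label{lem:broad}
Let $u_1,u_2$ be the projections of $u$ to squares of side $1/d$ that are $1/d$-separated in both coordinates. If $A$ is a dyadic number, large in terms of $d$, then
\[
\mu^4\,\PP(|u_1|>\mu,\ |u_2|>\mu)\lesssim_dA^2+\kappa A^{-1/20}.
\]
\end{lemma}

\begin{proof}
We may assume $\mu^2\ge A$. In this proof $m_\rho$ denotes the sum of the local masses of $u_1$ and $u_2$. Lemma \ref{lem:mass} applies to each of them. Fix $C_1\gg C_0$. Call a point $X$ \emph{good} if
\begin{equation}\label{eq:good}
m_\rho(X)\le\mu^2\rho^{1/2}+C_1\rho^2\qquad\text{for all dyadic }\rho\in[A,\mu^2].
\end{equation}

\smallskip
\emph{Good points.} Take a maximal $1$-separated set of good points at which $|u_1|>\mu$. Let $n(\rho)$ be the largest number of these points within distance $\rho$ of one of them. Put $\Sigma(\rho)=\sum_{r\le\rho}n(r)/r$, summed over dyadic $r\ge1$.

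Let $A\le\rho\le\mu^2$, and let $X_j$ be the points of such a cluster with center $X$. By \eqref{eq:loc} and \eqref{eq:good}, $u_1$ agrees at these points with a planar free wave, up to an error $\mu/2$. The frequency-localized planar propagator has kernel $O((1+|t|+|x|)^{-1})$. So $TT^*$ gives
\[
n(\rho)^2\mu^2\lesssim m_\rho(X)\sum_{j,k}(1+|X_j-X_k|)^{-1}\lesssim m_\rho(X)\,n(\rho)\,\Sigma(2\rho).
\]
A covering argument gives $\Sigma(2\rho)\lesssim\Sigma(\rho/2)$. Hence
\[
n(\rho)/\rho\lesssim(\rho^{-1/2}+\rho/\mu^2)\,\Sigma(\rho/2).
\]
The factors in parentheses have bounded sum over dyadic $\rho\le\mu^2$, and $\Sigma(A)\lesssim A^2$. So $\Sigma(\rho)\lesssim A^2$ throughout this range. Taking $\rho\sim\mu^2$, the good points with $|u_1|>\mu$ have density $\lesssim n(\rho)/\rho^3\lesssim A^2\mu^{-4}$.

\smallskip
\emph{Other points.} Suppose that \eqref{eq:good} fails at scale $\rho$, and that $m_\rho(X)\sim y\mu^2$ with $y$ dyadic. Then $y\gtrsim\rho^{1/2}$. We claim that
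\[
\big|B(X,2\rho)\cap\{|u_1|>\mu,\ |u_2|>\mu\}\big|\lesssim y^{7/4}.
\]
This is trivial if $y\ge\rho^2$. Otherwise the errors in \eqref{eq:loc} are below $\mu/2$, and the claim follows from \eqref{eq:bil} with $p=\frac74$.

Lemma \ref{lem:mass}, with $\lambda\sim y\mu^2/\rho^2$, gives
\[
\PP(m_\rho\gtrsim y\mu^2)\lesssim\kappa\mu^{-4}\rho^{3+6\beta}y^{-2+\beta}.
\]
Now average over balls of radius $\rho$; this is allowed because $\rho\lesssim T$. The points in question have total probability at most
\[
C\kappa\mu^{-4}\sum_{\rho\ge A}\ \sum_{y\gtrsim\rho^{1/2}}\rho^{6\beta}y^{-1/4+\beta}\lesssim\kappa\mu^{-4}A^{-1/20}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Let $d$ be a large integer. If $R\le d$, then $\mu^4\lesssim d^4$ and there is nothing to prove. Otherwise divide $[0,1]^2$ into $d^2$ equal squares.

At a given point, let $\theta_0$ maximize $|u_\theta|$. Let $S_1$ consist of the column of $\theta_0$ and its neighbors, and $S_2$ of the row of $\theta_0$ and its neighbors. If $|u|>\mu$, one of two things happens:
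\begin{itemize}
\item one of $|u_{S_1}|$, $|u_{S_2}|$, $|u_{S_1\cap S_2}|$ exceeds $\mu/4$; or
\item some square $\theta$ outside $S_1\cup S_2$ has $|u_{\theta_0}|\ge|u_\theta|>\mu/(4d^2)$.
\end{itemize}
In the first case apply \eqref{eq:ind}, with $\ell^2\sim d$ for the $O(d)$ strips and with $\ell\sim d$ for the $O(d^2)$ squares. In the second case apply Lemma \ref{lem:broad} at level $\mu/(4d^2)$; the lower bound on $\tau$ holds for this smaller level as well. We obtain
\[
\kappa\le C\kappa\,d^{-1+\beta}+C_d\big(A^2+\kappa A^{-1/20}\big).
\]
Choose $d$ large and then $A$ large. This bounds $\kappa$ independently of $R_0$.
\end{proof}

\section{Well-posedness up to the planar threshold: Proofs of Theorems \ref{thm:gwp} and \ref{thm:opt}}\label{sec:wp}

\subsection{Local theory}
We use the norm
\[
\|u\|_{Y^s(J)}^2=\sum_{\xi\in\Lambda}\langle\xi\rangle^{2s}\big\|e(tH(\xi))\widehat u(t,\xi)\big\|_{V^2(J)}^2,
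\]
where the $V^2$ norm is the supremum plus the $2$-variation. We recall its standard properties from \cite[Section 2]{HTT} and \cite[Section 2]{LSW}.
\begin{itemize}
\item It controls $L^\infty_tH^s$, and $\|S(t)\phi\|_{Y^s}\lesssim\|\phi\|_{H^s}$.
\item The $Y^s$ norm of the Duhamel integral of $F$ is $\lesssim\sup|\iint F\overline v|$, the supremum being over $\|v\|_{Y^{-s}}\le1$.
\item Linear $L^4$ estimates transfer to $Y^0$.
\end{itemize}
So for a square $Q$ of side $R\ge2$, \eqref{eq:str} gives
\begin{equation}\label{eq:Y}
\|P_Qu\|_{L^4(J\times\T)}\lesssim(1+|J|\log R)^{1/4}\|P_Qu\|_{Y^0(J)} .
\end{equation}

For $|J|\le1$, Bernstein's inequality lets us replace the constant by $C_\eps R^\eps|J|^{c(\eps)}$. The usual decomposition into squares, as in the next proof, then bounds the trilinear Duhamel term in $Y^s(J)$ by $|J|^c\prod_{j\le3}\|u_j\|_{Y^s(J)}$. This gives local well-posedness in $H^s$ for all data, with a lifespan depending on $\|\phi\|_{H^s}$. The solutions lie in $L^4_{t,x}$ and conserve mass.

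\begin{lemma}\label{lem:pers}
There are $\eta,C>0$ with the following property. Let $u$ be a solution on $J=[t_0,t_1]$, and let $N\ge2$. If
\[
|J|\log N\le1,\qquad \|u\|_{L^4(J\times\T)}\le\eta,\qquad \|u(t_0)\|_{H^s}\le\eta N^s,
\]
then $\|u\|_{Y^s(J)}\le C\|u(t_0)\|_{H^s}$.
\end{lemma}

\begin{proof}
Decompose $u=\sum_Ru_R$ smoothly over $R\in\{N,2N,4N,\dots\}$, with $u_N=P_{\le N}u$. Put $E=\|u\|_4+N^{-s}\|u\|_{Y^s}$. By \eqref{eq:Y},
\[
\|u_R\|_4\lesssim(R/N)^{-s/2}E .
\]
Pair the nonlinearity with $v$, where $\|v\|_{Y^{-s}}\le1$. By the fractional Leibniz rule and \eqref{eq:Y}, the term with three factors $u_N$ is
\[
\lesssim\|u_N\|_4^2\|\langle\nabla\rangle^su_N\|_4\lesssim E^2\|u\|_{Y^s}.
\]

The other terms have frequencies $R_1\ge R_2\ge R_3$ with $R_1>N$. Split $u_{R_1}$ and $v$ into squares of side $R_2$. Each square interacts with $O(1)$ others. So \eqref{eq:Y} bounds the term by
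\[
C\log^{1/2}(2R_2/N)\,\|u_{R_2}\|_4\|u_{R_3}\|_4\,\|u_{R_1}\|_{Y^0}\|Pv\|_{Y^0}.
\]
Here $P$ projects to $|\xi|\sim R_1$ if $R_1\gg R_2$, and to $|\xi|\lesssim R_1$ otherwise. In the first case sum over $R_1$ by Cauchy--Schwarz. In both cases the sums over $R_2$ and $R_3$ converge. We get
\[
\|u\|_{Y^s(J)}\lesssim\|u(t_0)\|_{H^s}+E^2\|u\|_{Y^s(J)} .
\]
Each Fourier coefficient of $u$ is absolutely continuous in time. By dominated convergence, the $Y^s([t_0,t])$ norm is therefore continuous in $t$. A continuity argument finishes the proof.
\end{proof}

\subsection{Planar limits}

\begin{lemma}[Extinction]\label{lem:ext}
Assume \eqref{eq:short}, and let $g_n$ be a frame. Let $z$ be a planar free wave with $\widehat z(0)\in C_c^\infty$. Let $E_n(A)\subset\R\times\T$ be the image of the ball $B(0,A)$ of the rescaled variables. Then
\[
\lim_{A\to\infty}\limsup_n\|T_nz\|_{L^4((I_n\times\T)\setminus E_n(A))}=0 .
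\]
\end{lemma}

\begin{proof}
Write $R=R_n$, and translate time so that $t_n=0$. By Poisson summation, $z_n=T_nz$ is a bounded multiple of a wave in $\cD(CR)$. By \eqref{eq:low}, it suffices to show that for each $\eps$ there is $A$ such that $|z_n|\le\eps R$ on $(I_n\times\T)\setminus E_n(A)$ for large $n$. For bounded $R^2t$ this follows from the spatial decay of $z$.

For the remaining times use the lattice $\Lambda'=RD_n^{-1}\Lambda$. It satisfies \eqref{eq:int} and has the same covolume as $\Lambda$. So it has a basis of bounded length; let $e$ be one basis vector. The coefficients of $z_n$ are $R^{-1}$ times a smooth bump at scale $R$ on $\Lambda'$, times a linear phase. Expand $|z_n|^2$ and sum by parts along $e$. With $\|\cdot\|$ the distance to $\Z$, we find for $0<|t|\le1$
\begin{align*}
|z_n|^2&\lesssim\sum_{v\in\Lambda',\,|v|\lesssim R}\big(1+R\|tB(e,v)\|\big)^{-2}
\lesssim R\sum_{|k|\lesssim R}\big(1+R\|tk\|\big)^{-2}\\
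&\lesssim R\,(1+R|t|)\Big(1+\frac1{R|t|}\Big)
\lesssim R^2\Big(\frac1R+|t|+\frac1{R^2|t|}\Big).
\end{align*}
Since $|t|\le|I_n|\to0$ and $R\to\infty$, the claim follows.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $I_n=[0,\tau_n]$ satisfy \eqref{eq:short}. Let $u_n$ be solutions on $I_n$ with bounded mass and bounded $L^4$ norm, and with data $\phi_n$ satisfying $\|\phi_n\|_{H^s}=o(N_n^s)$. Then $\one_{I_n}u_n$ is tight.

Moreover, let $g_n$ be a frame. Along a subsequence, the intervals $R_n^2(I_n-t_n)$ converge to an interval $J$, and
\[
g_n^{-1}(\one_{I_n}u_n)\rightharpoonup U,\qquad g_n^{-1}(\one_{I_n}S(t)P_{\le N_n}\phi_n)\rightharpoonup W .
\]
On $J$, the function $W$ is a planar free wave, $U\in C_tL^2\cap L^4_{t,x}$, and
\begin{equation}\label{eq:duh}
U(t)=W(t)\mp i\int_{\inf J}^tS(t-t')\big(|U|^2U\big)(t')\,dt' .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:pers} on boundedly many subintervals. This gives $\|u_n\|_{Y^s(I_n)}=o(N_n^s)$. By \eqref{eq:Y}, $(1-P_{\le N_n})u_n\to0$ in $L^4$.

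The functions $F_n=|u_n|^2u_n$ are bounded in $L^{4/3}$. Divide $I_n$ into $m$ intervals on which $\|F_n\|_{4/3}\lesssim m^{-3/4}$. On each of them, \eqref{eq:str} and the Christ--Kiselev lemma show that $P_{\le N_n}u_n$ is within $O(m^{-3/4})$ in $L^4$ of a free wave of bounded mass. The total error is $O(m^{-1/2})$. Tightness now follows from Proposition \ref{prop:tight}. In particular, along a subsequence, the convergence to $U$ is strong in $L^3_{\rm loc}$.

Let $z$ be as in Lemma \ref{lem:ext}, and put $z_n=T_nz$. For $t\in I_n$,
\[
\langle u_n(t)-S(t)\phi_n,\,z_n(t)\rangle=\mp i\int_0^t\langle F_n,z_n\rangle\,dt' .
\]
Rescale by $g_n$ and average against a test function of time on $J$. On the left we may replace $\phi_n$ by $P_{\le N_n}\phi_n$, since the difference tends to zero in $L^2$. On the right, Lemma \ref{lem:ext} makes the contribution from outside $E_n(A)$ small as $A\to\infty$. Inside $E_n(A)$ we use the strong $L^3$ convergence. The limit is \eqref{eq:duh} tested against $z$.

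Weak lower semicontinuity gives $U\in L^4\cap L_t^\infty L^2$. Continuity in $L^2$ then follows from \eqref{eq:duh} and the planar Strichartz estimates.
\end{proof}

\subsection{The a priori bound}

\begin{proposition}\label{prop:apriori}
Let $M<M_*$, $M_1<\infty$ and $r>0$. There are $S,C,\delta>0$ with the following property. Let $N\ge2$, and let $u$ be a solution on $I=[0,\tau]$ such that
\[
\tau\le\delta/\log N,\qquad \|u(0)\|_2^2\le M_1,\qquad \|u(0)\|_{H^s}\le\delta N^s .
\]
Suppose that $\int_\Theta|u(t)|^2\le M$ for all $t\in I$ and all null rectangles $\Theta$ of area at most $r$. Then
\[
\|u\|_{L^4(I\times\T)}\le S,\qquad \sup_{t\in I}\|u(t)\|_{H^s}\le C\|u(0)\|_{H^s}.
\]
\end{proposition}

\begin{proof}
The second bound follows from the first by Lemma \ref{lem:pers}, after decreasing $\delta$. Suppose the first bound fails for a given $S$ and every $\delta$. Shortening the intervals, we obtain solutions $u_n$ as in Lemma \ref{lem:limit} with $\|u_n\|_{L^4(I_n\times\T)}=S$.

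Apply \eqref{eq:upper} with $\eps=1$. There are finitely many orthogonal frames whose limits $U_j,W_j$ satisfy
\[
S\le\Big(\sum_j\|U_j\|_4^4\Big)^{1/4}+2 .
\]
At each time, a bounded square in the rescaled variables corresponds to a null rectangle of area $O(R_n^{-2})$. So each $U_j$ has mass at most $M$, and $\|U_j\|_4\le\mathcal S(M)$.

If $\|W_j\|_4$ is below a small constant, then \eqref{eq:duh}, the planar Strichartz estimates and a continuity argument give $\|U_j\|_4\le2\|W_j\|_4$. Hence, whatever the size of $W_j$,
\[
\|U_j\|_4\lesssim(1+\mathcal S(M))\|W_j\|_4 .
\]
By \eqref{eq:fatou} and \eqref{eq:str}, $\sum_j\|W_j\|_4^4\lesssim M_1^2$. Therefore
\[
S\le C(1+\mathcal S(M))M_1^{1/2}+2,
\]
with $C$ independent of $S$. This is false if $S$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Suppose that, for some $M<M_*$ and $r>0$, every null rectangle of area at most $r$ carries mass at most $M$ at all times from $t_0$ on. Put
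\[
X_j=C^j(2+\|u(t_0)\|_{H^s}),\qquad N_j=2+(X_j/\delta)^{1/s},\qquad t_{j+1}=t_j+\delta/\log N_j ,
\]
where $C\ge2$ and $\delta$ come from Proposition \ref{prop:apriori}. By induction and the local theory, $u$ exists on $[t_j,t_{j+1}]$, and its $H^s$ norm there is at most $X_{j+1}$. Since $\log N_j\lesssim j+\log X_0$, we have
\[
t_j-t_0\gtrsim\log(1+j/\log X_0)\to\infty .
\]
Thus $u$ is global forward in time, with $\|u(t)\|_{H^s}\le X_0^{Ce^{C(t-t_0)}}$.

In case (1) the assumption holds with $t_0=0$ and $M=\|\phi\|_2^2$. Negative times follow by conjugation.

In case (2), suppose that $M_*=\infty$ or that the stated inequality fails for some $r$. Then the assumption holds on $[t_0,T)$ for some $t_0<T$. The argument above continues $u$ past $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
For $M<M_*$, property $(\mathrm B_M)$ follows from Proposition \ref{prop:apriori} and the local theory.

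Conversely, assume $(\mathrm B_M)$. Take planar data $\phi$ with $\widehat\phi\in C_c^\infty$ and $\|\phi\|_2^2<M$, and fix $T>0$. Let $\phi_n$ be the periodization of $n\phi(nx)$. Put $N_n=n^2$ and $I_n=[0,Tn^{-2}]$. For large $n$, property $(\mathrm B_M)$ gives solutions $u_n$ on $I_n$ with $\|u_n\|_4\le S$.

Apply Lemma \ref{lem:limit} in the frame $(n,n,0,0,0)$. The limit is the planar solution with data $\phi$, and its $L^4([0,T]\times\R^2)$ norm is at most $S$. By density and continuous dependence in the planar $L^2$ theory, $\mathcal S(M')\le S$ for every $M'<M$. Hence $M\le M_*$.
\end{proof}

\section{Summary and Open problems}\label{sec:open}

The table compares our result with earlier ones for the cubic hyperbolic equation.

\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
\textbf{Geometry}&\textbf{Space}&\textbf{Result}&\textbf{Reference}\\ \hline
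$\R^2$&$L^2$&scattering for small mass&\cite{GS}\\ \hline
$\R\times\T$&$L^2$&global for small mass&\cite{DFZ}\\ \hline
$\T^2_\alpha$, $\alpha\in\Q$&$H^s$, $s>\frac12$&local&\cite{Wang}\\ \hline
$\T^2_\alpha$ with \eqref{eq:alpha}&$H^s$, $s>0$&global for mass below a small $c(s,\alpha)$&\cite{LSW}\\ \hline
$\T^2_\alpha$ with \eqref{eq:alpha}&$H^s$, $s>0$&global for mass below $M_*$&Theorem \ref{thm:gwp}\\ \hline
\end{tabular}
\caption{Well-posedness for \eqref{eq:main} in two dimensions.}
\end{table}

The first question left open here is the value of $M_*$. By Theorem \ref{thm:opt}, a uniform large-data bound on a single quadratic irrational torus would give $M_*=\infty$. It would then give global well-posedness on all of them.

The second question concerns other irrational tori. Section \ref{sec:level} uses only that $|H|$ is bounded below on $\Lambda\setminus\{0\}$, so Proposition \ref{prop:level} holds for every badly approximable $\alpha$. Integrality enters through \eqref{eq:str}, Lemma \ref{lem:deg}, \eqref{eq:c2} and Lemma \ref{lem:ext}.

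The third question is the square torus. There the null lines contain lattice points and \eqref{eq:str} fails. Our method gives no global result in that case, even for small smooth data.

\end{document}
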